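\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\begin{document}

\title{Junctions of rods and a plate: sharp accuracy of the hybrid model up to the transverse threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the scalar spectral problem in a junction of a plate and stiff rods of thickness $h$. Bunoiu, Cardone and Nazarov modeled it by a self-adjoint extension on the skeleton of the junction and obtained the error $O(h^{1/2}|\ln h|^3)$ for an eigenvalue with a fixed number. We show that the exact order is $h/|\ln h|$ and treat all eigenvalues up to the first transverse threshold, which is of order $h^{-2}$. In this whole range the \emph{sum} of the errors over a unit window around the frequency $k$ is $O(hk^2/\ln(2+1/(hk)))$. This bound is attained at every frequency scale and fails above the threshold. After an explicit adjustment of the extension, the sum has the exact order $h^2k^3$ for every junction. The boundaries need only be Lipschitz.
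\end{abstract}

\section{Introduction}

\subsection{Motivations}

In \cite{BCN2}, on the basis of \cite{BCN1}, a spectral problem in a junction of thin rods and a thin plate was replaced by a self-adjoint operator on a hybrid domain, that is, a planar domain with attached segments. The main theorem \cite[Sect.~4.5]{BCN2} compares the eigenvalues $\lambda_n$ of the junction with the positive eigenvalues $\mu_n$ of the model:
\begin{equation}\label{old}
|\lambda_n-\mu_n|\le c_nh^{1/2}|\ln h|^3,\qquad h\in(0,h_n).
\end{equation}
A footnote in \cite[Sect.~1.3]{BCN2} anticipates, without proof, the accuracy $O(h|\ln h|)$ and validity in a part of the mid-frequency range. Validity of an extension model beyond low frequencies was established for a Steklov problem in \cite{Na15}. The low-frequency spectrum of an elastic plate with rods is studied in \cite{Na25}, and point interactions are compared with small obstacles in \cite{ExSe,BoEx}. We know of no published improvement of (\ref{old}).

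Here we determine both the accuracy of the model and its range. There is an explicit threshold $\Lambda_\dagger h^{-2}$ such that
\begin{equation}\label{new}
\sum_{|\sqrt{\mu_n}-k|\le1,\ \mu_n\le\Lambda_\dagger h^{-2}}|\lambda_n-\mu_n|\le C\frac{hk^2}{L(k)},\qquad L(k)=\ln\Big(2+\frac1{hk}\Big),
\end{equation}
with one constant for all small $h$ and all $k\ge1$. For fixed $n$ this gives $O(h/|\ln h|)$. It covers about $h^{-2}$ eigenvalues, and a window contains on average about $k$ of them. Neither the right-hand side nor the threshold can be improved.

Moving the junction points and changing the coupling constants by $O(h)$ turns the bound into $Ch^2k^3$, which is sharp for every geometry. For comparison, even a resolvent estimate of order $h^2$ in the operator norm would give, through the min-max principle, only $O(h^2k^4)$ for \emph{each} term of the sum.

\subsection{Formulation of the spectral problem}

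Let $\omega_0,\dots,\omega_J\subset\mathbb R^2$, $J\ge1$, be bounded Lipschitz domains and $P^1,\dots,P^J$ distinct points of $\omega_0$. Fix $l_j,\gamma_j,\rho_j>0$ and put $I_j=(0,l_j)$. In the coordinates $x=(y,z)$, the junction $\Xi(h)$ is the union of
\[
\Omega_0(h)=\omega_0\times(0,h),\qquad \Omega_j(h)=(P^j+h\omega_j)\times I_j,\quad j=1,\dots,J.
\]
As in the main theorem of \cite{BCN2}, $\gamma=\gamma_j/h$ and $\rho=\rho_j/h$ in the rod $\Omega_j(h)$, while $\gamma=\rho=1$ elsewhere. The eigenvalues $0<\lambda_1\le\lambda_2\le\dots$ are generated by the form
\[
a_\lambda[u]=h^{-1}\int_{\Xi(h)}(\gamma|\nabla u|^2-\lambda\rho u^2)\,dx
\]
on functions in $H^1(\Xi(h))$ which vanish at the ends $z=l_j$ of the rods. Thus
\[
N(\lambda):=\#\{n:\lambda_n<\lambda\}=\ind a_\lambda,
\]
where $\ind$ is the maximal dimension of a subspace on which a form is negative. With $\nu_j$ the first positive Neumann eigenvalue of $\omega_j$, we set
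\[
p_j=\gamma_j|\omega_j|,\qquad \beta_j=(\rho_j/\gamma_j)^{1/2},\qquad
\Lambda_\dagger=\min\{\pi^2,\nu_1\beta_1^{-2},\dots,\nu_J\beta_J^{-2}\}.
\]

\subsection{The hybrid model}

Fix $r_0<\min\{1,l_1,\dots,l_J\}$ such that the discs $r_j:=|y-P^j|\le r_0$ are disjoint and lie in $\omega_0$. Let $\chi$ be a smooth cut-off function equal to $1$ on $[0,1/4]$ and to $0$ on $[1/2,\infty)$. Put $\Phi_j=-(2\pi)^{-1}\chi(r_j/r_0)\ln r_j$. The space $\mathfrak L$ of vectors $v=(v_0,\dots,v_J)$ has the norm
\[
\|v\|^2=\int_{\omega_0}v_0^2\,dy+\sum\nolimits_j\rho_j|\omega_j|\int_{I_j}v_j^2\,dz .
\]
The operator $\cA$ acts as $-\Delta$ outside the points $P^j$ and as $-\beta_j^{-2}\partial_z^2$ on $I_j$. In its domain, $v_0=\widehat v+\sum_jb_j\Phi_j$ with $\widehat v$ in the domain of the Neumann Laplacian, $v_j\in H^2(I_j)$, $v_j(l_j)=0$, and
\begin{equation}\label{point}
p_jv_j'(0)=b_j,\qquad v_j(0)-\widehat v(P^j)=S_jb_j,\qquad S_j=-\frac1{2\pi}\ln\big(hc_{\log}(\omega_j)\big)-h\tau_j .
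\end{equation}
Here $c_{\log}$ is the logarithmic capacity and the $\tau_j$ are fixed real numbers. The \emph{basic model}, that of \cite[Sect.~3.2]{BCN2}, has $\tau_j=0$.

Let $\mu_1\le\mu_2\le\dots$ be the positive eigenvalues of $\cA$. We introduce the windows and the error sums
\[
\cI(k,T)=\{\lambda\ge0:|\sqrt\lambda-k|\le T\},\qquad
\cE(k,T)=\sum_{\mu_n\in\cI(k,T),\ \mu_n\le\Lambda_\dagger h^{-2}}|\lambda_n-\mu_n|,
\]
and write $\cI(k)=\cI(k,1)$. Throughout, $k\ge1$ and $h$ is small. The bound for $h$ and the positive constants $c,C$ may depend on $r_0$ and on $\omega_j,l_j,\gamma_j,\rho_j,\tau_j$, $j=1,\dots,J$. They do not depend on $h,k,n$, and they depend on the points $P^j$ only through $r_0$.

\subsection{Outline of the paper}

We compare counting functions, so that no information on spectral gaps is needed. Section~\ref{s2} estimates the response of the model spectrum to perturbations near the junction points. It uses a cluster bound of H\"ormander's type \cite{Ho} and the spectral averaging formula of Birman and Solomyak \cite{BiSo}. Section~\ref{s3} compares the energies of a junction zone in the two problems. The boundary layers there come from \cite{BCN1,BCN2}, and the overlapping cut-off functions from \cite{MNP,BCN2}. The main result, Theorem~\ref{main}, is proved in Section~\ref{s4}. Section~\ref{s5} contains the lower bounds and Section~\ref{s6} some consequences.

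\section{Quadratic forms on the hybrid domain}\label{s2}

\subsection{The form of the extension}

Write $-\Delta\Phi_j=\delta_{P^j}+f_j$ with $f_j\in C_c^\infty(\omega_0)$. Let $\mathfrak V$ consist of the vectors with $v_0=\widehat v+\sum_jb_j\Phi_j$, $\widehat v\in H^1(\omega_0)$, $v_j\in H^1(I_j)$ and $v_j(l_j)=0$. With the usual $L^2$ norms and products of scalar functions, set
\[
q[v]=\|\nabla\widehat v\|^2+\sum\nolimits_j\Big(p_j\|v_j'\|^2+2b_j\big((\widehat v,f_j)+v_j(0)\big)+b_j^2\big((f_j,\Phi_j)-S_j\big)\Big).
\]
This form differs from the square of a Hilbert norm on $\mathfrak V$ by a compact form, and the embedding $\mathfrak V\subset\mathfrak L$ is compact and injective. Hence $q$ is closed and semibounded, with discrete spectrum. Its operator is $\cA$. Indeed, test vectors with $b=0$ give the differential expressions and the first condition (\ref{point}). The identity $(-\Delta\widehat v,\Phi_j)=\widehat v(P^j)+(\widehat v,f_j)$ then gives the second. In particular, $q$ does not depend on the cut-off function in $\Phi_j$.

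The restriction $q^0$ of $q$ to $\mathfrak V^0=\{b=0\}$ describes the uncoupled plate and rods. If $w\in\mathfrak V^0$ is smooth near the junction points and $w_0(P^j)=w_j(0)=0$ for all $j$, then
\begin{equation}\label{plain}
q(v,w)=\int_{\omega_0}\nabla v_0\cdot\nabla w_0\,dy+\sum\nolimits_jp_j\int_{I_j}v_j'w_j'\,dz,\qquad v\in\mathfrak V.
\end{equation}
For a compact form $\cB$ on $\mathfrak V$, let $\cA_\cB$ be the operator of $q+\cB$, and put
\[
M_\cB(\lambda)=\ind(q+\cB-\lambda)-J,\qquad M(\lambda)=\ind(q-\lambda)-J,\qquad M^0(\lambda)=\ind(q^0-\lambda).
\]
Since $\mathfrak V^0$ has codimension $J$, we have $0\le M^0-M\le J$. The frequencies of an uncoupled rod form an arithmetic progression, so that
\begin{equation}\label{growth}
M(k_2^2)-M(k_1^2)\ge c(k_2-k_1)-C,\qquad 0\le k_1\le k_2 .
\end{equation}

\subsection{Traces of spectral clusters}

Take a radius $r<r_0$. On the circle $r_j=r$ expand $v_0=\sum_{m\in\mathbb Z}\phi_{j,m}e_m(\theta)$, where $e_m=\cos m\theta$ for $m\ge0$ and $e_m=\sin|m|\theta$ for $m<0$. Put $s_j=v_j(r)$ and
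\[
\cN[v]=\sum\nolimits_j\cN_j,\qquad \cN_j=ks_j^2+\sum\nolimits_m2^{-|m|}\phi_{j,m}^2 .
\]

\begin{lemma}\label{cluster}
Let $0<c_1\le kr\le c_2$, $1\le T\le k$ and $8Tr\le r_0$. There are $\sigma_0,C>0$, depending on $c_1,c_2$ but not on $T$, with the following property. If $|\cB|\le\sigma_0\cN$ and $\ell$ is one of the functionals $\phi_{j,m}$, $\sqrt k\,s_j$, then
\begin{equation}\label{cl}
\ell(v)^2\le C\big(Tk\|v\|^2+(Tk)^{-1}\|(\cA_\cB-k^2)v\|^2\big),\qquad v\in\mathcal D(\cA_\cB).
\end{equation}
\end{lemma}

\textbf{Proof.} We construct $w^\ell\in\mathfrak V^0$ and $F^\ell\in\mathfrak L$ such that
\begin{equation}\label{dual}
\begin{gathered}
q(v,w^\ell)-k^2(v,w^\ell)=\ell(v)+(v,F^\ell)\quad\forall v\in\mathfrak V,\\
\|w^\ell\|^2\le C/(Tk),\qquad\|F^\ell\|^2\le CTk,\qquad\cN[w^\ell]\le C.
\end{gathered}
\end{equation}
The functional $\ell=\phi_{j,m}$ is a measure on the circle whose density with respect to $d\theta$ is bounded uniformly in $m$. Let $E=-\frac14Y_0(k|y|)$, a fundamental solution of $-\Delta-k^2$; here and below $J_m,Y_m$ are the Bessel functions. The only nonzero component of $w^\ell$ is
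\[
w_0^\ell=\chi(Tr_j/r_0)\big(E*\ell-(E*\ell)(P^j)J_0(kr_j)\big).
\]
It vanishes at $P^j$, so (\ref{plain}) gives the identity in (\ref{dual}), with $F^\ell$ coming from the commutator of $\Delta$ with the cut-off function.

The bound $|E(y)|+|J_0(k|y|)|\le C(k|y|)^{-1/2}$ and Minkowski's inequality give the estimate of $\|w^\ell\|$. The same bound shows that $w_0^\ell=O(1)$ on the circle. The support of the commutator lies at a distance at least $\max\{r,c/T\}$ from the circle. There the expression in brackets is $O((T/k)^{1/2})$ and its gradient is $O((Tk)^{1/2})$. This gives the estimate of $F^\ell$.

For $\ell=\sqrt k\,s_j$, the relations (\ref{dual}) are checked directly for the single component
\[
w_j^\ell=-\chi(Tz/r_0)\,(p_j\beta_j\sqrt k)^{-1}\sin\big(\beta_jk(z-r)_+\big).
\]

Now $\ell(v)=((\cA_\cB-k^2)v,w^\ell)-(v,F^\ell)-\cB(v,w^\ell)$. This yields (\ref{cl}) with the additional term $C\sigma_0^2\cN[v]$. Summing with the weights in $\cN$ allows us to absorb that term when $\sigma_0$ is small. $\blacksquare$

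\subsection{Perturbation of the counting function}

\begin{lemma}\label{average}
Under the assumptions of Lemma~\ref{cluster}, let $|\cB_0|,|\cB_1|\le\sigma_0\cN$. Then
\begin{equation}\label{av}
\int_{\cI(k,T)}(M_{\cB_0}-M_{\cB_1})\,d\lambda=\int_0^1\sum\nolimits_n(\cB_1-\cB_0)[v^n(t)]\,dt,
\end{equation}
where the $v^n(t)$ are orthonormal eigenvectors spanning the spectral subspace of $q+(1-t)\cB_0+t\cB_1$ for $\cI(k,T)$. If $0\le\cB_1-\cB_0\le\sigma\cN$, the integral does not exceed $C\sigma Tk$.
\end{lemma}

\textbf{Proof.} The forms make up an analytic family with compact resolvents. Each ordered eigenvalue is therefore continuous and piecewise analytic in $t$, and its derivative is the value of $\cB_1-\cB_0$ on a corresponding normalized eigenvector \cite[Ch.~VII, \S4]{Ka}. Its contribution to the left-hand side is the signed length it traverses within $\cI(k,T)$. Summation gives (\ref{av}).

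On the spectral subspace in question, (\ref{cl}) gives $\ell(v)^2\le CTk\|v\|^2$, since $|\lambda-k^2|\le3Tk$ on $\cI(k,T)$. Equivalently, $\sum_n\ell(v^n)^2\le CTk$. Hence $\sum_n\cN[v^n]\le CTk$. $\blacksquare$

\section{Comparison of energies in a junction zone}\label{s3}

In this section we mostly omit the index $j$ and use the rapid variables $\eta=(y-P^j)/h$, $\zeta=z/h$. We fix $R_0\ge2$ such that all the $\overline\omega_j$ lie in the disc $|\eta|<R_0/2$.

\subsection{The boundary layer and the adjusted model}

Let $\Pi=(\mathbb R^2\setminus\overline\omega)\times(0,1)$, $\Theta=\omega\times(0,\infty)$ and $\Upsilon=(\mathbb R^2\times(0,1))\cup\Theta$. Let $\mathfrak m$ be the equilibrium probability measure of $\overline\omega$, see \cite{La}. The potential
\[
W^0(\eta)=\frac1{2\pi}\int\ln\frac{c_{\log}(\omega)}{|\eta-\eta'|}\,d\mathfrak m(\eta')
\]
belongs to $H^1_{loc}(\mathbb R^2)$ and vanishes on $\omega$. For $|\eta|\ge R_0$,
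\begin{equation}\label{Z}
W^0=\frac1{2\pi}\ln\frac{c_{\log}(\omega)}{|\eta|}+Z,\qquad Z=\frac{d\cdot\eta}{2\pi|\eta|^2}+Z_2,\qquad d=\int\eta\,d\mathfrak m .
\end{equation}
The harmonic function $Z_2=O(|\eta|^{-2})$ contains only angular modes with $|m|\ge2$.

Put $\langle w\rangle=\int_0^1\!\int w\,d\mathfrak m\,d\zeta$. For $w\in H^1(\Upsilon)$ with bounded support this equals $\int_\Pi\nabla W^0\cdot\nabla w$. It is thus a continuous functional of the trace of $w$ on $\partial\omega\times(0,1)$. Define $W^1$ in $\Theta$ by
\[
\gamma_j\int_\Theta\nabla W^1\cdot\nabla w=-\langle w\rangle\ \text{ for all such }w,\qquad W^1=\zeta/p+\widetilde W,
\]
where $\widetilde W$ decays exponentially in the $H^1$ sense. To construct $W^1$, take its cross-sectional mean equal to $(1+\zeta^2)/(2p)$ for $\zeta<1$ and to $\zeta/p$ for $\zeta>1$. The part with zero mean is given by the Lax--Milgram lemma and decays by separation of variables. Set
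\[
\tau^*=\langle W^1\rangle .
\]
Extend $W^1$ to an $H^1_{loc}$ function in $\Upsilon$ equal to $\tau$ for $|\eta|\ge R_0$. With $W=W^0+hW^1$ and the same test functions, we obtain
\begin{equation}\label{W}
\int_\Upsilon\gamma\nabla W\cdot\nabla w=h\int_\Pi\nabla W^1\cdot\nabla w,\qquad \int_\Pi\nabla W^1\cdot\nabla W^0=\tau^*-\tau .
\end{equation}

The data $(P^j+hd_j,\ \omega_j-d_j)$ describe the same junction $\Xi(h)$ as $(P^j,\omega_j)$. They have the same $c_{\log}$ and $\tau_j^*$, but their vectors $d_j$ vanish. The \emph{adjusted model} is the operator $\cA$ with the junction points $P^j+hd_j$ and with $\tau_j=\tau_j^*$. Since our constants are uniform in the junction points, all results below apply to it with $d_j=0$.

\subsection{Local solutions of the model}\label{s32}

Until the end of Section~\ref{s3} we assume
\begin{equation}\label{regime}
hk\le\epsilon_1,\qquad0\le\lambda\le4k^2,\qquad r=\epsilon_0/k,\qquad R=r/h,\qquad\varkappa=h\sqrt\lambda\le2\epsilon_0/R .
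\end{equation}
We first fix a small $\epsilon_0\le r_0/8$ and then a small $\epsilon_1$. Thus $R$ is large, $h\le1/R$, $\ln R$ is comparable to $L(k)$, and $4k^2<\Lambda_\dagger h^{-2}$.

The \emph{inner part} of the skeleton consists of the discs $r_j<r$ and the segments $(0,r)$. The rest is the \emph{outer part}. On one inner component, a solution of the model equations and of (\ref{point}) has the form
\[
v_j=t\cos(\beta\sqrt\lambda z)+b\,\frac{\sin(\beta\sqrt\lambda z)}{p\beta\sqrt\lambda},\qquad v_0=f+g,\qquad
g=\sum_{m\ne0}\phi_m\frac{J_{|m|}(\varkappa|\eta|)}{J_{|m|}(\varkappa R)}e_m,
\]
with the obvious limits at $\lambda=0$. The radial part is
\[
f=f^0J_0(\varkappa|\eta|)+b\,\Psi(\varkappa^2|\eta|^2),\qquad f^0=t+b\Big(\frac1{2\pi}\ln\frac{c_{\log}(\omega)}{|\eta|}+h\tau\Big),
\]
where $\Psi$ is a fixed entire function with $\Psi(0)=0$. Consequently,
\[
s=t(1+O(\epsilon_0^2))+O(r)b,\qquad \phi_0=J_0(\varkappa R)\big(t-(2\pi)^{-1}b(\ln R+O(1))\big).
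\]
The data $(s,\phi_m)$ therefore determine the solution uniquely, and
\begin{equation}\label{tb}
|b|\le C\frac{|s|+|\phi_0|}{\ln R},\qquad H^2:=t^2+b^2\ln R\le C\Big(\frac1k+\frac1{\ln R}\Big)\cN_j .
\end{equation}
Split $g=g_1+g_2$ into the modes with $|m|=1$ and $|m|\ge2$, and put $G^2=\sum_{m\ne0}2^{-|m|}\phi_m^2$. The power series of the Bessel functions and the Cauchy inequality give
\begin{equation}\label{g}
|g_i|+|\eta||\nabla g_i|\le CG(|\eta|/R)^i,\qquad|\eta|\le R/2,\quad i=1,2 .
\end{equation}

Choose the cut-off functions in $\Phi_j$ with supports in the inner discs. Then $q-\lambda$ is the sum of inner terms and of the usual integral form $q_\lambda^{out}$ on the outer part. By Green's formula, the inner term of the above solution equals
\begin{equation}\label{D}
D=2\pi Rf'(R)\phi_0+pv_j'(r)s+\int_{|\eta|<R}(|\nabla g|^2-\varkappa^2g^2)\,d\eta .
\end{equation}

\begin{lemma}\label{reduce}
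Under (\ref{regime}), if $|\cB|\le C\cN$, then $M_\cB(\lambda)=\ind(q_\lambda^{out}+\sum_jD_j+\cB)$. Moreover, $M(\lambda)=\#\{n:\mu_n<\lambda\}$ for all $\lambda\ge0$.
\end{lemma}

\textbf{Proof.} The space $\mathfrak V$ is the direct sum of the vectors vanishing on the outer part and the vectors solving the inner problems. The two summands are orthogonal for $q+\cB-\lambda$.

On the first summand the form is positive when $b=0$, by the Friedrichs inequality. For each $j$, the vector with the single component $v_0=(2\pi)^{-1}\ln_+(r/r_j)$ has $q[v]=-(2\pi)^{-1}\ln r-S_j<0$. The first summand therefore has index $J$, which proves the first assertion.

For $\lambda=0$ we have $D=\|\nabla g\|^2+b(s-\phi_0)$, and $s-\phi_0$ is a positive multiple of $b$. Since $v_j(l_j)=0$, the form $q_0^{out}+\sum_jD_j$ is positive. Hence zero is not an eigenvalue of $\cA$, and there are exactly $J$ negative eigenvalues, the parasitic ones of \cite{BCN2}. $\blacksquare$

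\subsection{Local energies of the spatial problem}

Let $\Upsilon_R,\Pi_R,\Theta_R$ be the parts of $\Upsilon,\Pi,\Theta$ where $|\eta|<R$ and $\zeta<R$. The corresponding part of $a_\lambda$ is
\[
\cQ[u]=\int_{\Upsilon_R}(\gamma|\nabla u|^2-\varkappa^2\rho u^2)\,d\eta\,d\zeta .
\]
The \emph{data} of $u$ are its mean $s(u)$ over $\omega\times\{R\}$ and the Fourier coefficients $\phi_m(u)$ of $\int_0^1u\,d\zeta$ on $|\eta|=R$. Let $w$ have zero data. The Poincar\'e inequality with constant $CR$ holds separately in $\Theta_R$ and in the slab $\{|\eta|<R,\ 0<\zeta<1\}$. For small $\epsilon_0$ it gives
\begin{equation}\label{coer}
\|w\|_{L^2(\Upsilon_R)}\le CR\|w\|_\gamma,\qquad\cQ[w]\ge\tfrac12\|w\|_\gamma^2,\qquad\text{where }\|w\|_\gamma^2=\int_{\Upsilon_R}\gamma|\nabla w|^2 .
\end{equation}

Put $\widetilde v(\zeta)=v_j(h\zeta)-t-bh\zeta/p$ and $\psi=\chi(|\eta|/(4R_0))$. Let $\chi_R$ stand for $\chi(|\eta|/R)$ in $\Pi$ and for $\chi(\zeta/R)$ in $\Theta$. To the local solution of Section~\ref{s32} we assign $U=U_1+U_2$, where $U_1=t+bW+X$ and
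\[
\begin{array}{lll}
X=\psi\widetilde v+(1-\psi)(f-f^0)-b(1-\chi_R)Z,\quad&U_2=(1-\psi)g\quad&\text{in }\Pi_R,\\[2pt]
X=\widetilde v-hb(1-\chi_R)\widetilde W,&U_2=0&\text{in }\Theta_R.
\end{array}
\]
Then $U\in H^1(\Upsilon_R)$, $U=v_0$ for $|\eta|\ge R/2$, and $U=v_j$ for $\zeta\ge R/2$. Let $D^+=\cQ[U]$, and let $D^-$ be the minimum of $\cQ$ over all functions with the same data.

\begin{lemma}\label{local}
Under (\ref{regime}),
\begin{equation}\label{loc1}
|D^\pm-D|\le C\Big(\frac1{R^2}+\frac{|d|}{R\ln R}+\frac{h|\tau-\tau^*|}{\ln^2R}\Big)\cN_j .
\end{equation}
If $d=0$ and $\tau=\tau^*$, then also
\begin{equation}\label{loc2}
D^--D\ge R^{-2}\Big(c\phi_1^2-C\Big(\frac1k+\frac1{\ln R}\Big)^{1/2}\cN_j\Big).
\end{equation}
\end{lemma}

\textbf{Proof.} Use (\ref{W}) and integrate the terms with $X$ by parts, in $\Pi_R$ with respect to $\eta$ only. Since $\widetilde v'(0)=0$, for every $w\in H^1(\Upsilon_R)$ we get
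\begin{equation}\label{res}
\begin{aligned}
\cQ(U_1,w)&=2\pi Rf'(R)\phi_0(w)+pv_j'(r)s(w)+\cR(w),\\
\cR(w)&=\int_{\Pi_R}\big(hb\nabla W^1\cdot\nabla w+\psi\widetilde v'\partial_\zeta w-(F_0+F_1)w\big)-\int_{\Theta_R}F_2w .
\end{aligned}
\end{equation}
Here $F_0+F_1=\Delta_\eta X+\varkappa^2U_1$ and
\[
F_1=b\,\mathbf 1_{|\eta|>R_0}\big([\Delta,\chi_R]+\varkappa^2\chi_R\big)Z,\qquad
F_2=b\big(\gamma_j[\partial_\zeta^2,\chi_R]+\varkappa^2\rho_j\chi_R\big)\widetilde W .
\]
The function $F_0$ vanishes for $|\eta|>2R_0$ and is independent of $\theta$ for $|\eta|>R_0$. Further, $\widetilde v$ on $(0,1)$ and $f-f^0$ on $R_0\le|\eta|\le2R_0$ are $O(R^{-2}H)$ together with two derivatives. Therefore
\begin{equation}\label{F}
\|F_0\|_{L^2}\le CR^{-2}H,\qquad|F_1|\le C|b|R^{-2}|\eta|^{-1},\qquad\|F_2\|_{L^1}+\|F_2\|_{L^2}\le CR^{-2}|b| .
\end{equation}
In particular, $\|F_1\|_{L^2}\le CR^{-2}H$.

Take $w=U_1$. In the layer, $U_1=t+bW^0+hbW^1+\widetilde v$ on the support of $\nabla W^1$. By (\ref{W}), the first term of $\cR(U_1)$ is $hb^2(\tau^*-\tau)+O(R^{-2}H^2)$. The function $F_1$ has zero angular mean, and $U_1-b\chi_RZ$ is independent of $\theta$ for $|\eta|>R_0$. Hence $\int F_1U_1=O(b^2R^{-2}\ln R)$. The other terms are $O(R^{-2}H^2)$ by (\ref{F}), because $U_1=v_j+hb\chi_R\widetilde W$ in $\Theta_R$ and $|v_j|\le CH$. Thus
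\begin{equation}\label{R1}
\cR(U_1)=hb^2(\tau^*-\tau)+O(R^{-2}H^2).
\end{equation}

For $w=U_2$ only the term with $F_1$ survives. By angular orthogonality, the first term of $Z$ in (\ref{Z}) meets only $g_1$, and $Z_2$ meets only $g_2$. By (\ref{g}),
\begin{equation}\label{R2}
|\cQ(U_1,U_2)|\le C|b|G\big(|d|R^{-1}+R^{-2}\big).
\end{equation}

Let $\cQ_0$ be the form $\int(|\nabla u|^2-\varkappa^2u^2)$ over the whole slab. We have $\|\psi g\|_{H^1}\le CG/R$, and $\cQ_0(g,w)=0$ whenever all $\phi_m(w)$ vanish. Together with (\ref{coer})--(\ref{F}), this gives, for $w$ with zero data,
\begin{equation}\label{R3}
\begin{gathered}
\cQ[U_2]=\cQ_0[g]+O(R^{-2}G^2),\\
|\cQ(U_1,w)|\le CR^{-1}H\|w\|_\gamma,\qquad|\cQ(U_2,w)|\le CR^{-1}G\|w\|_\gamma .
\end{gathered}
\end{equation}
Formulas (\ref{D}), (\ref{res}), (\ref{R1})--(\ref{R3}) and (\ref{tb}) prove (\ref{loc1}) for $D^+$. By (\ref{coer}) and (\ref{R3}), the minimizer $U+w$ satisfies $\|w\|_\gamma\le C(H+G)/R$, and $0\le D^+-D^-\le C(H+G)^2/R^2$. This proves (\ref{loc1}) for $D^-$.

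Now let $d=0$ and $\tau=\tau^*$, and put $u_2=U_2+w$. The same estimates give
\[
D^--D=\cQ[u_2]-\cQ_0[g]+O\big(R^{-2}H(H+G)\big).
\]
We have $s(u_2)=0$ and $\phi_m(u_2-g)=0$. The two Poincar\'e inequalities yield
\[
\cQ[u_2]-\cQ_0[u_2]\ge\Big(\frac{\gamma_j}{2h}-1\Big)\int_{\Theta_R}|\nabla u_2|^2,\qquad
\cQ_0[u_2]-\cQ_0[g]\ge\frac12\int_{\omega\times(0,1)}|\nabla(u_2-g)|^2 .
\]
For small $h$ the sum of the right-hand sides is at least
\[
\tfrac13\int_\omega|\nabla g|^2\ge cR^{-2}\phi_1^2-CR^{-4}G^2 .
\]
With (\ref{tb}), this proves (\ref{loc2}). $\blacksquare$

\section{Justification of the models}\label{s4}

Put
\[
\delta(k)=h^2k^2+\frac{hk}{L(k)}\max_j|d_j|+\frac h{L(k)^2}\max_j|\tau_j-\tau_j^*| .
\]

\subsection{Low and middle frequencies}

Assume (\ref{regime}). We claim that
\begin{equation}\label{sand}
\ind\Big(q_\lambda^{out}+\sum\nolimits_jD_j^+\Big)\le N(\lambda)\le\ind\Big(q_\lambda^{out}+\sum\nolimits_jD_j^-\Big).
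\end{equation}
For the first inequality, regard a vector on the outer part as a function independent of the transverse variables, and continue it into the junction zones by $U$.

For the second, let $v$ be the transverse mean of $u$ on the outer part. There $u-v$ is orthogonal to $v$ for $a_\lambda$, and its contribution is nonnegative because $\lambda\le\Lambda_\dagger h^{-2}$. Hence $a_\lambda[u]\ge q_\lambda^{out}[v]+\sum_jD_j^-$, which proves the claim.

Lemmas~\ref{reduce} and \ref{local} now give $M_{\sigma\cN}\le N\le M_{-\sigma\cN}$ on $[0,4k^2]$, with $\sigma=C\delta(k)$. The function $M$ lies between the same bounds. We have $\sigma\le\sigma_0$ if $\epsilon_1$ is small, so Lemma~\ref{average} yields
\begin{equation}\label{low}
\int_{\cI(k)}|N-M|\,d\lambda\le Ck\delta(k),\qquad hk\le\epsilon_1 .
\end{equation}

\subsection{Frequencies of order $h^{-1}$}

Let $\epsilon_1\le hk\le K$ and $0\le\lambda\le4k^2$. Constants may now depend on $K$. Put $a=R_0h$ and $r=8a$. Define $M^D$ and $M^N$ in the same way as $M^0$, but remove the discs $r_j\le a$ from $\omega_0$ and impose the Dirichlet or the Neumann condition on their boundaries. Then
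\begin{equation}\label{brack}
N\ge M^D-C,\qquad\text{and}\qquad N\le M^N+C\ \text{ if }\lambda\le\Lambda_\dagger h^{-2}.
\end{equation}
For the first inequality use functions of $y$ in the plate which vanish for $r_j\le a$, and functions of $z$ in the rods which vanish for $z\le h$. The latter restriction changes the counting function of a rod by $O(1+h\sqrt\lambda)$.

For the second, cut $\Xi(h)$ with Neumann conditions into the perforated plate, the whole rods and the remaining pieces. These pieces are $h$-dilates of fixed Lipschitz domains and contribute $O(1)$. In the plate and the rods the variables separate, and only the constant transverse modes contribute.

Next we show that
\begin{equation}\label{holes}
M_{\sigma_0\cN}-C\le M^D\le M^N\le M_{-\sigma_0\cN}+C .
\end{equation}
Fix an integer $m_0$, independent of $h$ and $k$, with $4k^2r^2\le\frac34m_0^2$. For $|m|\ge m_0$, minimize
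\[
\int\big(w'^2+(m^2x^{-2}-\lambda)w^2\big)x\,dx\quad\text{subject to}\quad w(r)=1 .
\]
Let $E_m^N\le E_m^0\le E_m^D$ be the minima on $(a,r)$, on $(0,r)$, and on $(a,r)$ with $w(a)=0$, respectively. Let $w$ be the first minimizer. Comparison with the supersolution $(x/r)^{|m|/2}+(a^2/(xr))^{|m|/2}$ gives $0\le w\le2(x/r)^{|m|/2}$. The trial function $(1-\chi(x/(4a)))w$ and the equation for $w$ then give
\[
E_m^D-E_m^N\le\int_a^{2a}|\partial_x\chi(x/(4a))|^2w^2x\,dx\le C4^{-|m|}.
\]
Increase $m_0$ so that $\pi(E_m^D-E_m^N)\le\sigma_02^{-|m|}$ for $|m|\ge m_0$.

In each form occurring in (\ref{holes}), impose $\phi_{j,m}=0$ for $|m|<m_0$, and impose $b=0$ in $q$. This changes the indices by $O(1)$. Each form then splits into two orthogonal parts. One acts in the discs or annuli, with zero trace on $r_j=r$, and has index $O(1)$ by scaling. The other acts on the outer plate and the whole rods, with the boundary term $\pi\sum_{j,|m|\ge m_0}E_m\phi_{j,m}^2$, where $E_m$ is the respective minimum. Comparing these terms proves (\ref{holes}).

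By Lemma~\ref{average},
\begin{equation}\label{high}
\int_{\cI(k)}\big(|M^D-M|+|M^N-M|\big)\,d\lambda\le Ck .
\end{equation}
Since $\delta(k)\ge\epsilon_1^2$ here, (\ref{low}), (\ref{brack}) and (\ref{high}) prove the following assertion.

\begin{proposition}\label{count}
For each $K>0$, all small $h$ and $1\le k\le K/h$,
\[
\int_{\cI(k)}(M-N)_+\,d\lambda+\int_{\cI(k)\cap[0,\Lambda_\dagger h^{-2}]}(N-M)_+\,d\lambda\le C_Kk\delta(k).
\]
\end{proposition}

\subsection{Theorem on accuracy}

\begin{theorem}\label{main}
There are $h_0,C>0$ such that, for $0<h\le h_0$ and $1\le k\le\Lambda_\dagger^{1/2}/h$,
\begin{equation}\label{gen}
\cE(k,1)\le Ck\delta(k).
\end{equation}
In particular, the basic model satisfies (\ref{new}), and
\begin{equation}\label{single}
|\lambda_n-\mu_n|\le C\frac{h(1+\mu_n)}{L(\sqrt{1+\mu_n})}\qquad\text{whenever }\mu_n\le\Lambda_\dagger h^{-2}.
\end{equation}
The adjusted model satisfies $\cE(k,1)\le Ch^2k^3$.
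\end{theorem}

\textbf{Proof.} We first find a constant $T_0$ such that
\begin{equation}\label{rough}
|\sqrt{\lambda_n}-\sqrt{\mu_n}|\le T_0\qquad\text{if }\mu_n\le\Lambda_\dagger h^{-2}\text{ or }\lambda_n\le\tfrac12\Lambda_\dagger h^{-2}.
\end{equation}
Suppose that $\sqrt{\mu_n}>\sqrt{\lambda_n}+T_0$, where $T_0>2$. The window $\cI(\sqrt{\lambda_n}+1)$ lies below the threshold. In its interior $N\ge n>M(\mu_n)$, so $N-M\ge cT_0-C$ by (\ref{growth}).

Suppose instead that $\sqrt{\lambda_n}>\sqrt{\mu_n}+T_0$. On $\cI(\sqrt{\mu_n}+T_0-1)$ we have $N<n$, and (\ref{growth}) gives $M-N\ge cT_0-C$.

The length of $\cI(k)$ is $4k$, and $\delta(k)\le C$ for $hk\le K:=\Lambda_\dagger^{1/2}+1$. Both cases thus contradict Proposition~\ref{count} if $T_0$ is large and $h$ is small. This proves (\ref{rough}).

By Lemma~\ref{reduce},
\begin{equation}\label{between}
(N-M)_+=\#\{n:\lambda_n<\lambda\le\mu_n\},\qquad(M-N)_+=\#\{n:\mu_n<\lambda\le\lambda_n\}.
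\end{equation}
For each term of $\cE(k,1)$, the interval between $\lambda_n$ and $\mu_n$ lies in $\cI(k,T_0+1)$. If $\lambda_n<\mu_n$, it also lies below the threshold. Cover $\cI(k,T_0+1)$ by a bounded number of windows $\cI(k')$ with $k'\ge1$ comparable to $k$. Integrating (\ref{between}) and applying Proposition~\ref{count} gives (\ref{gen}).

In this range $\delta(k)\le Chk/L(k)$, while $\delta(k)=h^2k^2$ for the adjusted model. For (\ref{single}), take $k=\max\{1,\sqrt{\mu_n}\}$. $\blacksquare$

\medskip
Formulas (\ref{rough}) and (\ref{between}) also give the converse inequality
\begin{equation}\label{conv}
\cE(k,T+T_0)\ge\int_{\cI(k,T)}|N-M|\,d\lambda\qquad\text{if }(k+T)^2\le\tfrac12\Lambda_\dagger h^{-2}.
\end{equation}

\section{Sharpness of the estimates}\label{s5}

\subsection{The threshold}

By Theorem~\ref{main}, the sum of all errors below the threshold is $O(h^{-2})$. If (\ref{gen}) held with a larger number in place of $\Lambda_\dagger$, the corresponding sum would have the same order. This never happens.

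\begin{theorem}\label{thr}
For every junction, either model and every $\Lambda>\Lambda_\dagger$, there is $c>0$ such that $\sum_{\mu_n\le\Lambda h^{-2}}|\lambda_n-\mu_n|\ge ch^{-3}$ for small $h$.
\end{theorem}

\textbf{Proof.} Take $\Lambda_\dagger<\Lambda_1<\Lambda_2<\Lambda$ and $\lambda\in\cI=[\Lambda_1h^{-2},\Lambda_2h^{-2}]$. Multiply a transverse mode which realizes $\Lambda_\dagger$ by Dirichlet modes of a fixed segment of that rod, or of a fixed square in the plate, away from the junction zones. This gives a negative subspace for $a_\lambda$ of dimension at least $c/h$. It is $a_\lambda$-orthogonal to the trial functions used in (\ref{brack}). Hence $N\ge M^D+c/h-C$ on $\cI$.

Let $n_*$ be the number of terms in the sum. By (\ref{growth}), $n_*-M\ge c/h$ on $\cI$. By (\ref{between}) and (\ref{high}), the sum is at least
\[
\int_\cI\big(\min\{N,n_*\}-M\big)\,d\lambda\ge\int_\cI\big(c/h-C-|M^D-M|\big)\,d\lambda\ge ch^{-3}-Ch^{-2}.\quad\blacksquare
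\]

\subsection{The adjusted model}

\begin{theorem}\label{adj}
For every junction there are $T,c,\epsilon>0$ such that the adjusted model satisfies $\cE(k,T)\ge ch^2k^3$ for small $h$ and $1\le k\le\epsilon/h$.
\end{theorem}

\textbf{Proof.} Assume (\ref{regime}) and let $\ell=\phi_{1,1}$. We first show that, for a large fixed $T$, all $k\ge T$ and all small $\sigma\ge0$,
\begin{equation}\label{lowcl}
\sum\nolimits_n\ell(v^n)^2\ge ck .
\end{equation}
The sum is over the orthonormal eigenvectors of $\cA_{\sigma\ell^2}$ with eigenvalues in $\cI(k,T)$.

Take $w^\ell$ from (\ref{dual}) with the parameter $T$ there equal to $1$, and put
\[
w=\big(\chi(r_1/r_0)J_1(kr_1)\cos\theta,0,\dots,0\big)-\alpha w^\ell,\qquad\alpha=\frac{\sigma J_1(\epsilon_0)}{1+\sigma\ell(w^\ell)} .
\]
Then $\alpha=\sigma\ell(w)$ and $\ell(w)\ge c$. By (\ref{plain}) and (\ref{dual}), $w\in\mathcal D(\cA_{\sigma\ell^2})$ and
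\[
\|w\|^2\le C/k,\qquad\|(\cA_{\sigma\ell^2}-k^2)w\|^2\le Ck .
\]
Let $w'$ be the spectral projection of $w$ for $\cI(k,T)$. Outside this window $|\lambda-k^2|\ge Tk$, so $\|w-w'\|^2\le C/(T^2k)$. Lemma~\ref{cluster} gives $\ell(w-w')^2\le C/T$. For large $T$ we get $\ell(w')\ge c/2$. Since $\|w'\|^2\le C/k$, the Cauchy inequality proves (\ref{lowcl}).

By (\ref{loc2}), (\ref{sand}) and Lemma~\ref{reduce}, $N\le M_\cB$ on $[0,4k^2]$, where
\[
\cB=\sigma(\ell^2-\epsilon_*\cN),\qquad\sigma=cR^{-2},\qquad\epsilon_*=C(1/k+1/\ln R)^{1/2}.
\]
Apply Lemma~\ref{average} to the pairs $(0,\sigma\ell^2)$ and $(\cB,\sigma\ell^2)$, using (\ref{lowcl}) for the first. We obtain
\[
\int_{\cI(k,T)}(M-N)\,d\lambda\ge\sigma k(c-C\epsilon_*T)\ge ch^2k^3
\]
for $k_0\le k\le\epsilon/h$, with $k_0$ large and $\epsilon$ small. Now use (\ref{conv}). Enlarging the window by $k_0$ covers $1\le k\le k_0$. $\blacksquare$

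\subsection{The basic model}\label{s53}

We use a plate which refocuses waves at the junction point, the mechanism behind large eigenfunctions in \cite{SoZe}. Let $J=1$ and $P^1=0$. Let $\omega_1$ be the unit disc centered at $(1/2,0)$, so that $d=(1/2,0)$. Let $\omega_0=\{|y|<\mathsf r(\theta)\}$, where $\mathsf r$ is smooth, $1\le\mathsf r\le2$, and
\begin{equation}\label{plate}
\mathsf r=1\ \text{ for }\cos\theta\ge\epsilon_2,\qquad\mathsf r=2\ \text{ for }\cos\theta\le-\epsilon_2 .
\end{equation}
Put $\varsigma=k+i$. Write the Neumann Green function of $-\Delta-\varsigma^2$ in $\omega_0$ as
\[
\cG(y,P)=\cG_0(y-P)+\cK(y,P),\qquad\cG_0(y)=\tfrac i4H_0^{(1)}(\varsigma|y|).
\]

\begin{lemma}\label{green}
Near $y=P=0$, the derivatives of $\cK$ of order $m\le2$ are $O(k^m)$. If $\epsilon_2$ is small enough, then $|\operatorname{Im}\partial_{y_1}\cK(0,0)|\ge ck$ for all large $k\in\pi\mathbb N$.
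\end{lemma}

\textbf{Proof.} At a fixed distance from the pole, $\nabla^m\cG_0=O(k^{m-1/2})$. If $(\Delta+\varsigma^2)w=0$ for $|y|<1/4$, representing $\chi(2|y|)w$ through $\cG_0$ gives
\begin{equation}\label{int}
|\nabla^mw(y)|\le Ck^{m+1/2}\|w\|_{L^2},\qquad|y|\le1/16 .
\end{equation}
The Neumann resolvent at $\varsigma^2$ has norm at most $1/(2k)$. Hence, for $|P|\le1/16$, the derivatives of order $m$ in $P$ of $\cG-\chi(|y|)\cG_0(y-P)$ have $L^2$ norms $O(k^{m-1/2})$. With (\ref{int}), this proves the first assertion.

Let $0\le\vartheta(\theta)\le1$ be smooth and $\pi$-periodic, equal to $0$ for $|\cos\theta|\le2\epsilon_2$ and to $1$ for $|\cos\theta|\ge3\epsilon_2$. Put $\mathsf a=a_\pm\vartheta$ for $\pm\cos\theta\ge0$, where
\begin{equation}\label{apm}
a_-=-ie^{-2}(1+a_+),\qquad a_+=-ie^{-4}(1+a_-).
\end{equation}
We approximate $\cG(\cdot,0)$ by
\[
\widetilde\cG=\big(\chi(|y|)+(1-\chi(|y|))\vartheta\big)\cG_0+\mathcal H,\qquad
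\mathcal H=\frac i{4\pi}\int_0^{2\pi}\mathsf a(\theta')e^{i\varsigma|y|\cos(\theta-\theta')}d\theta' .
\]
By stationary phase, for $1\le|y|\le2$,
\[
\widetilde\cG=\frac i4\Big(\frac2{\pi\varsigma|y|}\Big)^{1/2}\Big((\vartheta+\mathsf a)(\theta)e^{i(\varsigma|y|-\pi/4)}+\mathsf a(\theta+\pi)e^{-i(\varsigma|y|-\pi/4)}\Big)+O(k^{-3/2}),
\]
and the gradient of the remainder is $O(k^{-1/2})$. For $k\in\pi\mathbb N$, conditions (\ref{apm}) cancel the leading term of the normal derivative on both arcs (\ref{plate}). On the rest of $\partial\omega_0$ both amplitudes vanish. Thus $(-\Delta-\varsigma^2)\widetilde\cG=\delta_0+F$, where $F=0$ for $|y|<1/4$ and
\[
\|F\|_{L^2}\le C(\epsilon_2k)^{1/2}+C'k^{-1/2},\qquad|\partial_\nu\widetilde\cG|\le C'k^{-1/2}\ \text{ on }\partial\omega_0 .
\]
Here $C$ is absolute, while $C'$ may depend on $\epsilon_2$ and $\mathsf r$.

Let $w=\widetilde\cG-\cG(\cdot,0)$ and $A=\|w\|+k^{-1}\|\nabla w\|$. Take the real and imaginary parts of the energy identity for $w$, and use the trace inequality $\|w\|_{L^2(\partial\omega_0)}\le C'k^{1/2}A$. This gives $kA^2\le(C\|F\|+C')A$. By (\ref{int}), $|\nabla w(0)|\le C\epsilon_2^{1/2}k+C'k^{1/2}$. Finally, $\cK(\cdot,0)=\mathcal H-w$ near the origin, and
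\[
\partial_{y_1}\mathcal H(0)=\frac\varsigma{2\pi}\big(a_--a_++O(\epsilon_2)\big),\qquad a_--a_+=-i\,\frac{e^{-2}-e^{-4}}{1+e^{-6}} .
\]
It remains to fix a small $\epsilon_2$ and then take $k$ large. $\blacksquare$

\begin{theorem}\label{sharp}
For the above junction there are $T,c,\epsilon>0$ such that the basic model satisfies $\cE(k,T)\ge chk^2/L(k)$ for small $h$ and $1\le k\le\epsilon/h$.
\end{theorem}

\textbf{Proof.} Let $M'$ be the function $M$ of the model with the junction point $hd$ and $\tau=0$. We compare $M$ and $M'$ by Krein's representation of the spectral shift \cite{Kr}, which we derive in the form needed here.

For a junction point $P$ and $\lambda$ outside the spectrum of $q^0$, let $v^\lambda$ solve the model equations with $b=pv_1'(0)=1$, the second condition (\ref{point}) being dropped. This vector is orthogonal to $\mathfrak V^0$ for the Hermitian form $q$ minus $\lambda$ times the scalar product. Green's formula gives $q[v^\lambda]-\lambda\|v^\lambda\|^2=-\cF_P(\lambda)$, where
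\[
\cF_P(\lambda)=S_1+\widehat v^{\,\lambda}(P)+\frac{\tan(\beta l_1\sqrt\lambda)}{p\beta\sqrt\lambda}.
\]
Hence $\operatorname{Im}\cF_P>0$ in the upper half-plane, and $\ind(q-\lambda)=M^0+\mathbf 1_{\cF_P>0}$ for almost all real $\lambda$. Poisson's formula for the bounded harmonic functions $\arg\cF_P$ yields
\begin{equation}\label{poisson}
\arg\cF_{hd}(\varsigma^2)-\arg\cF_0(\varsigma^2)=\int_{\mathbb R}\frac{2k\,(M-M')}{|\lambda-\varsigma^2|^2}\,d\lambda .
\end{equation}
By Lemma~\ref{green} and the symmetry of $\cK$, for $hk\le1$,
\[
\cF_0(\varsigma^2)=\frac{L(k)}{2\pi}+O(1),\qquad\cF_{hd}(\varsigma^2)-\cF_0(\varsigma^2)=h\,\partial_{y_1}\cK(0,0)+O(h^2k^2).
\]
So the modulus of (\ref{poisson}) is at least $chk/L(k)$ if $k\in\pi\mathbb N$ is large and $hk$ is small.

We now localize the integral. For $\lambda=-x^2\le-1$, the cut-off argument of Lemma~\ref{green} gives $\widehat v^{\,\lambda}(P)=-(2\pi)^{-1}\ln x+O(1)$. As $\cF_P$ increases on the negative half-axis, it is positive on $(-ch^{-2},0)$. Since $|M-M'|\le1$, this half-axis contributes $O(h^2k)$ to (\ref{poisson}), which is negligible.

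For every $k'\ge1$ we have
\[
\int_{\cI(k')}|M-M'|\,d\lambda\le Chk'^2/L(k').
\]
For $hk'\le\epsilon_1$ this follows from (\ref{low}) applied to both models, and otherwise from $|M-M'|\le1$. Moreover, for $\lambda\ge0$,
\[
|\lambda-\varsigma^2|^2\ge\big(1+(\sqrt\lambda-k)^2\big)(\sqrt\lambda+k)^2,\qquad\frac{L(k)}{L(k')}\le C(1+|k'-k|)^{1/2}.
\]
Summing over integers $k'$, we see that the positive $\lambda$ outside $\cI(k,T)$ contribute at most $CT^{-1/2}hk/L(k)$. The kernel in (\ref{poisson}) is at most $2/k$ for $\lambda\ge0$. For a large fixed $T$ we conclude that
\[
\int_{\cI(k,T)}|M-M'|\,d\lambda\ge chk^2/L(k).
\]

The shifted model has $d=0$. By (\ref{low}),
\[
\int_{\cI(k,T)}|N-M'|\,d\lambda\le C\big(h^2k^3+hk/L(k)^2\big).
\]
This is at most half of the preceding lower bound when $hk$ is small. The triangle inequality and (\ref{conv}) prove the assertion for large $k\in\pi\mathbb N$. Enlarging $T$ and diminishing $\epsilon$ gives it for all $k$ in the stated range. $\blacksquare$

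\section{Final remarks}\label{s6}

\subsection{Eigenvalues with a fixed number}

For fixed $n$ the eigenvalue $\mu_n$ is bounded uniformly in $h$, because $M\ge M^0-J$. Theorem~\ref{main} therefore replaces (\ref{old}) by
\[
|\lambda_n-\mu_n|\le C_n\frac h{|\ln h|}.
\]
Theorem~\ref{sharp} with $k=1$ shows that this order cannot be improved, even for smooth $\omega_0$ and $\omega_j$. If all the $d_j$ vanish, for instance when $\omega_j=-\omega_j$, then (\ref{gen}) gives $O(h/|\ln h|^2)$. For the adjusted model it gives $O(h^2)$.

\subsection{The mean error}

By Weyl's law and $0\le M^0-M\le J$, the number $M(k^2)$ is comparable to $k^2$ for large $k$. The mean spacing of the eigenvalues is thus of order one. Let $k_0\le k\le\Lambda_\dagger^{1/2}/h$ with $k_0$ large. Summing (\ref{gen}) over windows, we find
\[
\frac1{M(k^2)}\sum_{\mu_n<k^2}|\lambda_n-\mu_n|\le
\begin{cases}Chk/L(k)&\text{for the basic model,}\\ Ch^2k^2&\text{for the adjusted model.}\end{cases}
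\]
Theorems~\ref{sharp} and \ref{adj}, applied at a small fixed multiple of $k$, give the reverse inequalities. The first holds for the junction of Section~\ref{s53} and the second for every junction. In particular, if $hk\to0$, both models reproduce all but a vanishing proportion of the eigenvalues below $k^2$ with an error that is small compared with the mean spacing.

Our lower bounds at high frequencies concern sums. We do not claim that (\ref{single}) is attained by a single eigenvalue with a large number, since this depends on the local spacing of the spectrum.

\end{document}
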